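\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\textbf{Optimal initial data and complete boundary regularity for very fast diffusion equations in bounded domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
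We study positive solutions of $\pa_t(v^p)=p\Delta v$, $-1<p<0$, that vanish on the boundary of a smooth bounded domain. Jin, Tu, Xiong and Zheng obtained optimal $C^{1,p+1}$ regularity when the initial datum is comparable to the distance function $d$. We make no assumption on the initial data. We characterize the initial measures for which $v$ is comparable to $d$ at all positive times, and estimate the waiting time of an arbitrary solution from both sides with optimal constants. The waiting time is finite, and $v$ approaches the friendly giant in relative error, exactly when the Green potential of the initial trace is $O(d)$. After the waiting time, $v$ is analytic in $t$, and $v/d$ is a $C^\infty$ function of $(x,d^{p+1},t)$ near the boundary. In dimension at least two, there are solutions with integrable initial trace that are never H\"older continuous.
\end{abstract}

\section{Introduction}

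Let $\om\subset\R^n$, $n\ge1$, be a smooth bounded domain, let $d(x)=\operatorname{dist}(x,\pa\om)$, and let $-1<p<0$. We consider the Dirichlet problem
\be\label{eq:v}
\begin{cases}
\pa_t(v^p)=p\Delta v&\text{in }\om\times(0,\infty),\\
v=0&\text{on }\pa\om\times(0,\infty).
\end{cases}
\ee
The equation is the same as $v_t=v^{1-p}\Delta v$. The function $u=v^p$ solves the very fast diffusion equation $u_t=\Delta(u^m/m)$, $m=1/p<-1$, with infinite boundary values.

\begin{defn}
A solution is a function $v\in C^{2,1}_{x,t}(\om\times(0,\infty))\cap C(\ol\om\times(0,\infty))$ that is positive in $\om\times(0,\infty)$ and satisfies \eqref{eq:v}. A nonnegative Radon measure $\mu$ on $\om$, possibly of infinite mass, is its initial trace if $v^p(\cdot,t)\to\mu$ in distributions as $t\downarrow0$.
\end{defn}

We write $f\asymp g$ if $f/g$ lies between two positive constants. Let $\cP$ be the set of functions in $C(\ol\om)$ that are positive in $\om$ and vanish on $\pa\om$. As in \cite{JTXZ}, a solution is called \emph{admissible} if it is continuous up to $t=0$, with $v_0=v(\cdot,0)\in\cP$, and $v^p\in C([0,\infty);L^1(\om))$. Jin--Tu--Xiong--Zheng \cite[Theorem 1.2]{JTXZ} proved that, if $v_0\in\cP$ and
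\be\label{eq:old}
v_0\asymp d,
\ee
then there is a unique admissible solution. It remains comparable to $d$, it is $C^\infty$ in $t>0$, and $\pa_t^kv(\cdot,t)\in C^{1,p+1}(\ol\om)$ for every $k$. They also pointed out that this may fail without \eqref{eq:old}.

Our first result identifies the condition that replaces \eqref{eq:old}. Define the \emph{waiting time} of a solution by
\[
T^*:=\inf\Big\{t>0:\ \inf_\om \frac{v(\cdot,t)}{d}>0\Big\}\in[0,\infty].
\]
For a measure $\mu$, consider the stationary inequality
\be\label{eq:stat}
\mu\le y^p+\tau\Delta y\qquad\text{in distributions},
\ee
and set
\[
\Theta(\mu):=\inf\big\{\tau>0:\ \eqref{eq:stat}\text{ holds in $\om$ for some }y\in\cP\text{ with }y\asymp d\big\}\in[0,\infty].
\]
Assumption \eqref{eq:old} gives \eqref{eq:stat} with $\tau=0$ and $\mu=v_0^p$. It turns out that arbitrarily small $\tau$ is what is needed. Let $G$ be the Green operator of $-\Delta$ in $\om$.

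\begin{thm}\label{thm:data}
Let $\mu$ be a nonnegative Radon measure on $\om$. There is a solution with initial trace $\mu$ such that $v(\cdot,t)\asymp d$ for all $t>0$ if and only if $\Theta(\mu)=0$.

More generally, every solution has an initial trace $\mu$, is determined by it, and satisfies
\be\label{eq:T}
\frac{1}{1-p}\,\Theta(\mu)\le T^*\le\frac{(1-p)^{-1/p}}{-p}\,\Theta(\mu).
\ee
Neither constant can be replaced by a better one depending only on $p$. Finally, $T^*<\infty$ if and only if $G\mu\le Cd$ in $\om$ for some $C$.
\end{thm}

The second result describes every solution after its waiting time. Parts (i) and (ii) are new even under \eqref{eq:old}. Put
\[
\sigma:=\frac{1+p}{1-p}\in(0,p+1),\qquad \beta:=1+\sigma=\frac2{1-p}.
\]

\begin{thm}\label{thm:reg}
Let $v$ be a solution with $T^*<\infty$.
\begin{enumerate}
\item[(i)] The map $t\mapsto v(\cdot,t)$ is real analytic from $(T^*,\infty)$ into $C^{1,p+1}(\ol\om)$.
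\item[(ii)] In a closed collar $\Sigma=\{x\in\ol\om:d(x)\le r_0\}$,
\[
v(x,t)=d(x)\,F\big(x,d(x)^{p+1},t\big),\qquad F\in C^\infty\big(\Sigma\times[0,\infty)\times(T^*,\infty)\big).
\]
In particular, the inner normal derivative $a=\pa_\nu v$ is $C^\infty$ on $\pa\om\times(T^*,\infty)$, and along the normals
\be\label{eq:two}
v=a\,d+\frac{a^{p-1}a_t}{(p+1)(p+2)}\,d^{p+2}+o(d^{p+2}).
\ee
For each $\xi\in\pa\om$ and all $t>T^*$ outside a discrete set, $v(\cdot,t)$ is not $C^{1,p+1+\eps}$ near $\xi$ for any $\eps>0$.
\item[(iii)] The regularity does not extend across $T^*$: if $0<t_0<T^*<t_1$ and $\sigma<\gamma\le p+1$, then
$\int_{t_0}^{t_1}\|v(\cdot,t)\|_{C^{1,\gamma}(\ol\om)}\,dt=\infty$.
\end{enumerate}
\end{thm}

The condition $\Theta(\mu)=0$ is a differential inequality rather than a size condition. The next corollary gives explicit tests.

\begin{cor}\label{cor:explicit}
\begin{enumerate}
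\item[(a)] If $\sup_{x\in\R^n}\mu(\om\cap B_r(x))=o(r^{n-1+\sigma})$ as $r\to0$, then $\Theta(\mu)=0$.
\item[(b)] If $v_0=Ad^\beta$ with $A>0$, then $T^*=A^{p-1}/(2\sigma)$, in every domain $\om$.
\item[(c)] If $v_0\in\cP$ and $v_0^p\asymp g(d)$, where $g$ is positive and continuous on $(0,\infty)$, then
\[
T^*<\infty\iff\int_0^1g<\infty,\qquad\quad
T^*=0\iff\liminf_{r\to0}\,r^{-\sigma}\int_0^rg=0.
\]
\end{enumerate}
\end{cor}

Part (a) covers all $v_0\in\cP$ with $v_0/d^\beta\to\infty$ at $\pa\om$. By H\"older's inequality it also covers all measurable $v_0$ with $1/v_0\in L^{n(1-p)/2}(\om)$, which may be unbounded or have interior zeros. Part (b) shows that $o$ cannot be replaced by $O$.

We turn to large times. Let $S\in\cP$ solve $-\Delta S=S^p/(1-p)$. It exists by \cite{CRT}, and $S\in C^{1,p+1}(\ol\om)$, $S\asymp d$ by \cite{GL}. The friendly giant $U=t^{1/(p-1)}S$ is the solution with zero initial trace.

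\begin{thm}\label{thm:asym}
Let $v$ be a solution with initial trace $\mu$, and let $K=\sup_\om G\mu/S$. If $K<\infty$, then
\be\label{eq:rate}
0\le1-\frac vU\le \frac{C(p)K^{1-1/p}}{t}\qquad\text{in }\om\times(0,\infty).
\ee
If $K=\infty$, then $\|v(\cdot,t)/U(\cdot,t)-1\|_{L^\infty(\om)}=1$ for all $t>0$.

If $n=1$, then $K<\infty$ for every admissible solution. If $n\ge2$, there is an admissible solution such that $v(\cdot,t)\notin C^\gamma(\ol\om)$ for all $t>0$ and all $\gamma>0$.
\end{thm}

Consequently, the first-order expansion of \cite[Theorem 1.3]{JTXZ} holds for large times exactly when $K<\infty$; see Remark \ref{rem:expansion}.

Let us compare these results with earlier work. For the porous medium equation, $0<p<1$, every nontrivial nonnegative solution eventually becomes comparable to $d$ by Aronson--Peletier \cite{AP}. Jin--Ros-Oton--Xiong \cite{JRX} proved optimal regularity from that time on. Theorem \ref{thm:asym} shows that no such unconditional statement holds for \eqref{eq:v} when $n\ge2$. Winkler \cite{W} studied whether solutions of $v_t=v^{1-p}\Delta v$ with continuous data enter the cone $\{v\ge cd\}$, and found a large class of data for which they never do. Thus the phenomenon $T^*=\infty$, and the role of the boundary decay of $v_0$, go back to him. What we add is a characterization for arbitrary data. Corollary \ref{cor:explicit}(c) is an analogue of V\'azquez's mass criterion \cite{V} for waiting interfaces in one-dimensional porous medium flow.

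For the Cauchy problem with $m<0$, Daskalopoulos--del Pino \cite{DP1,DP2} related solvability to potentials of the data and to a singular elliptic equation. There the obstruction is too little mass at infinity, whereas here it is concentration of mass. Traces of a negative power of the solution were used by Chasseigne--V\'azquez \cite{CV} for a related pressure equation.

We work with the time integral of $v$ and with Green potentials, in the tradition of Pierre \cite{P} and Bonforte--V\'azquez \cite{BV}, and we use the monotonicity of B\'enilan--Crandall \cite{BC}. The upper bound in \eqref{eq:T} comes from a weighted time average that is an elliptic supersolution. The first step of the regularity proof is Krylov's boundary argument \cite{K}, with a barrier adapted from \cite[Lemma 3.2]{JTXZ}. The higher estimates need only barriers and interpolation, so the weighted Schauder theory of \cite{JTXZ2} is not used. We pass from tangential estimates to an expansion by the method familiar from \cite{LM,M}. Analyticity follows from a resolvent bound, localized in the manner of Stewart \cite{S}, and Angenent's parameter trick \cite{A}.

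Section \ref{sec:exist} treats traces, uniqueness and existence. Section \ref{sec:wait} proves Theorem \ref{thm:data} and Corollary \ref{cor:explicit}. Section \ref{sec:bdry} contains the boundary estimates, which are used in Section \ref{sec:final} to prove Theorem \ref{thm:reg}. That section ends with the proof of Theorem \ref{thm:asym}.

\section{Initial traces, existence and uniqueness}\label{sec:exist}

Throughout,
\[
q=-p,\qquad \kappa=1+p,\qquad\theta=\frac q{1+q},\qquad C_p=\frac{(1+q)^{1/q}}q.
\]
The function $\omega=G1$ is smooth on $\ol\om$, $\omega\asymp d$, and $\nabla\omega\ne0$ on $\pa\om$. We fix standard mollifiers $\rho_k$ supported in $B_{1/k}$. By \emph{interior estimates} we mean the Krylov--Safonov estimates \cite{KS} followed by the Schauder estimates. They control all derivatives of a solution wherever it lies between two positive constants.

We often use the following \emph{elliptic comparison}. Let $D\subset\om$ be open, let $z,Z\in C(\ol D)$ be positive in $D$, and suppose that
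\[
\Delta z\ge\mu-\lambda z^p,\quad \Delta Z\le\mu-\lambda Z^p\quad\text{in }D,\qquad z\le Z\quad\text{on }\pa D,
\]
with $\lambda>0$. Then $z\le Z$, because $z-Z$ is subharmonic where it is positive. For $z=\tau y$, inequality \eqref{eq:stat} reads $\Delta z\ge\mu-\tau^qz^p$. In particular, its solvability persists when $\tau$ increases.

\begin{lem}\label{lem:trace}
Every solution satisfies $v\le U$, has an initial trace $\mu$, and is determined by $\mu$. The function $w(x,t):=q\int_0^tv(x,s)\,ds$ is continuous on $\ol\om\times[0,\infty)$, and
\be\label{eq:w}
0\le w\le(1+q)t^\theta S,\qquad v^p=\mu-\Delta w\quad\text{for each }t>0.
\ee
\end{lem}

\begin{proof}
For $s,\eps>0$, the function $V=(t-s)^{-1/(1+q)}(S+\eps)$ satisfies
\[
V_t-V^{1+q}\Delta V=\frac{V}{(1+q)(t-s)}\big[(1+\eps/S)^q-1\big]>0\qquad(t>s).
\]
It exceeds $v$ on the lateral boundary and for $t$ near $s$, so there is no first contact point. Letting $s,\eps\to0$ gives $v\le U$, and hence the bound and the continuity of $w$. By \eqref{eq:v}, the distribution $\mu=v^p+\Delta w$ is independent of $t$. Since $w\to0$ uniformly as $t\downarrow0$, we have $v^p\to\mu$. Thus $\mu$ is a nonnegative Radon measure.

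Let $v_1,v_2$ have the same trace. Suppose that $w_1-w_2-\eps t$ has a positive maximum over $\ol\om\times[0,T]$, at $(x_0,t_0)$. Then $x_0\in\om$, $t_0>0$, and $q(v_1-v_2)\ge\eps$ there. Hence $\Delta(w_1-w_2)=v_2^p-v_1^p>0$ near $x_0$ at time $t_0$, which is impossible at a maximum. So $w_1\le w_2$, and symmetry gives $v_1=v_2$.
\end{proof}

\begin{lem}\label{lem:cont}
For every $v_0\in\cP$ there is a solution $v\in C(\ol\om\times[0,\infty))$ with $v(\cdot,0)=v_0$. It depends monotonically on $v_0$, and it is admissible if $v_0^p\in L^1(\om)$. For every solution, $t^{1/(1+q)}v$ is nondecreasing in $t$, and
\be\label{eq:BC}
\frac{w(\cdot,t)}{(1+q)t}\le v(\cdot,t)\le\frac{2w(\cdot,2t)}{qt},
\ee
\be\label{eq:sub}
\Delta w\ge\mu-\big((1+q)t\big)^qw^p,
\ee
\be\label{eq:mass}
\mu(\om)-Ct^\theta\le\int_\om v^p(x,t)\,dx\le\mu(\om)+Ct^\theta.
\ee
\end{lem}

\begin{proof}
Let $v_k$ solve the equation with initial value $\rho_k*(1_{\{d>2/k\}}v_0)+1/k$ and boundary value $1/k$. These problems are uniformly parabolic. Their solutions are smooth, are ordered as their data are, and satisfy $1/k\le v_k\le M:=\max v_0+1$; see \cite{LSU}. Their initial values tend to $v_0$ uniformly. For large $k$, the maximum principle for the linear operator $\pa_t-v_k^{1+q}\Delta$ gives
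\begin{gather*}
v_k\le\eps+C_\eps S,\qquad v_k\ge c_Be^{-C_Bt}\varphi_B\quad\text{in }B,\\
|v_k(x,t)-v_0(x_0)|\le\eps+C_\eps\big(|x-x_0|^2+2nM^{1+q}t\big).
\end{gather*}
Here $\eps>0$, $x_0\in\ol\om$ and the ball $B\Subset\om$ are arbitrary, and $\varphi_B>0$ is the first Dirichlet eigenfunction of $B$. By interior estimates, a subsequence converges to a solution that is continuous up to $t=0$. By uniqueness the whole sequence converges, so order is preserved.

For $\lambda>1$, the solution $\lambda^{1/(1+q)}v(x,\lambda t)$ has larger initial value than $v$. Hence $t^{1/(1+q)}v$ is nondecreasing. For a general solution, apply this to $v(\cdot,s+\cdot)$ and let $s\downarrow0$. Integration gives \eqref{eq:BC}, and then \eqref{eq:sub} follows from \eqref{eq:w}.

Test \eqref{eq:w} with $\chi(d/\eps)$, where $\chi$ is smooth and nondecreasing, vanishes on $[0,1]$, and equals $1$ on $[2,\infty)$. Since $w\le Ct^\theta d$, we have $|\int w\,\Delta[\chi(d/\eps)]|\le Ct^\theta$, and \eqref{eq:mass} follows as $\eps\to0$. If $v_0^p\in L^1$, then $v^p$ is continuous in $L^1$ at $t=0$ by \eqref{eq:mass} and Scheff\'e's lemma. It is continuous at $t>0$ by dominated convergence, because $t^{-\theta}v^p$ is nonincreasing.
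\end{proof}

The next lemma is a converse to \eqref{eq:sub}.

\begin{lem}\label{lem:avg}
Let $v$ be a solution with trace $\mu$, and let $D\subset\om$ be open. Suppose that $y\in C(\ol D)$ is positive in $D$, vanishes on $\pa D$, and satisfies \eqref{eq:stat} in $D$. Then $w(\cdot,C_p\tau)\ge\tau y$ in $D$.
\end{lem}

\begin{proof}
Let $T=C_p\tau$ and $M(t)=(1-t/T)^{1/(1+q)}$. Then $-M'=M^p/((1+q)T)$ is a probability density on $(0,T)$. Define
\[
Z:=\int_0^Tw\,(-M')\,dt=q\int_0^TvM\,dt.
\]
Clearly $Z\in\cP$ and $Z\le w(\cdot,T)$. Averaging \eqref{eq:w} and applying Jensen's inequality to $s\mapsto s^p$, we get
\[
\mu-\Delta Z=\frac1{(1+q)T}\int_0^T(vM)^p\,dt\ge\frac1{1+q}\Big(\frac Z{qT}\Big)^p=\tau^qZ^p.
\]
Elliptic comparison gives $\tau y\le Z$.
\end{proof}

Given a nonnegative Radon measure $\mu$, put
\[
\mu_k=\rho_k*(1_{\{d>2/k\}}\mu)+k^{-1}d^p.
\]
Then $\mu_k\to\mu$ in distributions and $\mu_k^{1/p}\in\cP$. Let $v_k$ now denote the solution with trace $\mu_k$, and let $w_k=q\int_0^tv_k$.

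\begin{lem}\label{lem:compact}
Suppose that for each $t>0$ there is $z_t\in\cP$ such that $(z_t-w_k(\cdot,t))_+\to0$ uniformly. Then there is a solution with trace $\mu$, and it satisfies $w(\cdot,t)\ge z_t$.
\end{lem}

\begin{proof}
Since $w_k$ increases in time, \eqref{eq:BC} bounds $v_k$ from below on each compact subset of $\om\times(0,\infty)$, for large $k$. Also $v_k\le U$. So a subsequence converges locally smoothly to a solution $v\le U$. By dominated convergence $w_k\to w$, and \eqref{eq:w} passes to the limit.
\end{proof}

\begin{thm}\label{thm:exist}
A nonnegative Radon measure $\mu$ is the initial trace of a solution if and only if, for every $\tau>0$, some $y\in\cP$ satisfies \eqref{eq:stat} in $\om$.
\end{thm}

\begin{proof}
Necessity follows from \eqref{eq:sub}, with $\tau=(1+q)t$ and $y=w(\cdot,t)/\tau$.

Conversely, fix $\tau$, the corresponding $y$ extended by zero, and $\delta>0$. Put $y_k=\rho_k*y-2\delta$. For large $k$ we have $y-3\delta<y_k<y-\delta$, so $D_k=\{y_k>0\}\subset\{y>\delta\}\Subset\om$. On $\{y\ge\delta\}$, the functions $\rho_k*y^p+k^{-1}d^p$ converge uniformly to $y^p$. Hence, for large $k$,
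\[
\mu_k\le\rho_k*y^p+k^{-1}d^p+\tau\Delta y_k\le(y-\delta)^p+\tau\Delta y_k\le y_k^p+\tau\Delta y_k\quad\text{in }D_k.
\]
Lemma \ref{lem:avg} gives $w_k(\cdot,C_p\tau)\ge\tau(y-3\delta)$ in $\om$. Since $\tau$ and $\delta$ are arbitrary, Lemma \ref{lem:compact} applies.
\end{proof}

\section{Sharp estimates for the waiting time}\label{sec:wait}

By Lemmas \ref{lem:trace} and \ref{lem:cont}, both $v$ and $w$ are comparable to $d$, locally uniformly for $t\in(T^*,\infty)$. Conversely, $w(\cdot,t)\ge cd$ implies $T^*\le t$. For a ball $B$, let $G_B$, $S_B$, $d_B$ be the analogues of $G$, $S$, $d$. Fix $r_0>0$ such that $\om$ satisfies the interior ball condition with radius $r_0$ and normal coordinates are valid on $\{d\le 2r_0\}$.

\begin{lem}\label{lem:green}
Let $v$ be a solution with trace $\mu$. If $D=\om$, or if $D$ is a ball in $\om$, then
\be\label{eq:green}
w\ge(1+q)t^\theta S_D-G_D\mu\qquad\text{in }D\times(0,\infty).
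\ee
Consequently, if $r\le r_0$ and $G_B\mu\le\eta r^\sigma d_B$ for all balls $B\subset\om$ of radius $r$, then
\be\label{eq:balls}
w\ge(ct^\theta-\eta)\,r^\sigma\min\{d,r\},\qquad c=c(n,p)>0.
\ee
\end{lem}

\begin{proof}
We may assume $G_D\mu\not\equiv\infty$. Since $-\Delta(w+G_D\mu)=v^p$ is smooth, the superharmonic function $G_D\mu$ is continuous in $D$. Let
\[
H=w+G_D\mu-(1+q)t^\theta S_D+\eps t,\qquad U_D=t^{-1/(1+q)}S_D.
\]
Then $H_t=q(v-U_D)+\eps$ and $\Delta H=U_D^p-v^p$. As $H\ge-(1+q)t^\theta S_D$, a negative infimum over $D\times[0,T]$ would be attained in $D\times(0,T]$. At that point $v<U_D$, so $\Delta H<0$, a contradiction. Letting $\eps\to0$ proves \eqref{eq:green}.

By scaling, $S_B\ge cr^\sigma d_B$. Each $x\in\om$ lies in a ball $B\subset\om$ of radius $r$ with $d_B(x)=\min\{d(x),r\}$. This gives \eqref{eq:balls}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:data}]
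\emph{Step 1: the estimate \eqref{eq:T}.} If $t>T^*$, then $w(\cdot,t)\asymp d$, and \eqref{eq:sub} gives $\Theta(\mu)\le(1+q)t$. If \eqref{eq:stat} holds with $y\asymp d$, then Lemma \ref{lem:avg} gives $T^*\le C_p\tau$. This proves \eqref{eq:T}. The assertions on existence, traces and uniqueness now follow from Theorem \ref{thm:exist} and Lemma \ref{lem:trace}.

\emph{Step 2: finiteness of $T^*$.} Let $K=\sup G\mu/S$. If $K<\infty$, then \eqref{eq:green} and \eqref{eq:BC} give
\be\label{eq:TG}
\frac vU\ge1-\Big(\frac{T_K}t\Big)^\theta,\qquad\text{and so}\qquad T^*\le T_K:=\Big(\frac K{1+q}\Big)^{1/\theta}.
\ee
Conversely, suppose that $v(\cdot,t)\ge cS$ for some $t$. For large $C$, the function $\Phi=CS-w(\cdot,t)$ is nonnegative and satisfies $-\Delta\Phi\ge v^p+\Delta w=\mu$. The Riesz decomposition gives $G\mu\le\Phi\le CS$.

\emph{Step 3: optimality of the upper constant.} Let $v_0=Ad^\beta$, so that $\mu=A^pd^{\beta-2}$. Put $T_A=A^{p-1}/(2\sigma)$ and $\tau_A=T_A/C_p$. We show that
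\be\label{eq:equality}
T^*=C_p\Theta(\mu)=T_A.
\ee
Choose coordinates with $\om\subset\{x_n>0\}$ and $0\in\pa\om$. The function
\[
(A^{p-1}-2\sigma t)^{1/(p-1)}(x_n+\eps)^\beta
\]
solves the equation for $t<T_A$. It strictly exceeds $v$ on the parabolic boundary, since $d\le x_n$, so it lies above $v$ by the classical comparison principle. Letting $\eps\to0$, we obtain $v(se_n,t)=O(s^\beta)$ for $t<T_A$. Thus $T^*\ge T_A$.

It remains to prove $\Theta(\mu)\le\tau_A$. An elementary minimization gives
\[
\min_{s>0}\big(s^p+\tau_A\beta\sigma\,s/d^2\big)=A^pd^{\beta-2}.
\]
Given $\tau>\tau_A$, choose $b\in(1,\beta)$ with $\tau b(b-1)>\tau_A\beta\sigma$, and let $y_0=\eps\omega^b$. Since $d^2\Delta y_0/y_0\to b(b-1)$ at $\pa\om$, we have $y_0^p+\tau\Delta y_0>\mu$ in a collar independent of $\eps$. Fix $\eps$ so small that this holds in all of $\om$. Now let $y=y_0+\delta\omega\asymp d$, with $0<\delta\le1$. In a collar independent of $\delta$ we have $\tau\Delta y\ge cd^{b-2}\ge\mu$. On the remaining compact set, the strict inequality persists for small $\delta$. So $y$ satisfies \eqref{eq:stat}, and \eqref{eq:equality} follows from \eqref{eq:T}.

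\emph{Step 4: optimality of the lower constant.} Let $\om=(0,2)$ and $\mu_\eps=\eps d^{\eps-1}$, $0<\eps<1$, and denote the waiting time by $T^*_\eps$. Define $T_0$ by $(1+q)T_0^\theta S'(0)=1$. The function $G\mu_\eps=d-d^{1+\eps}/(1+\eps)$ is at most $d$ and tends to zero uniformly as $\eps\to0$. By \eqref{eq:TG}, $\limsup_{\eps\to0} T_\eps^*\le T_0$.

Fix $\tau<(1+q)T_0$, and suppose that $z\asymp d$ is continuous and $z''\ge\mu_\eps-\tau^qz^p$. Elliptic comparison and concavity of $S$ give
\[
z\le\big((1+q)\tau^q\big)^{1/(1+q)}S\le b_0x,
\]
where $b_0<1$ depends only on $\tau$ and $p$. Fix $b\in(b_0,1)$, and let $Z=bx^{1+\eps}$ and $r=\eps^{2/\kappa}$. The inequality $Z''\le\mu_\eps-\tau^qZ^p$ is equivalent to
\[
\tau^qb^px^{\kappa-\eps(1+q)}\le\eps\big(1-b(1+\eps)\big),
\]
which holds on $(0,r)$ for small $\eps$. Also $Z(r)\ge b_0r$ for small $\eps$, since $r^\eps\to1$. Then $z\le Z$ on $(0,r)$, contradicting $z\asymp d$. Hence $\liminf_{\eps\to0}\Theta(\mu_\eps)\ge(1+q)T_0$, and $T_\eps^*/\Theta(\mu_\eps)\to1/(1+q)$.
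\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
(a) The measures $\mu_k$ satisfy the hypothesis uniformly in $k$, since $\int_{\om\cap B_r}d^p\le Cr^{n-1+\kappa}$ and $\kappa>\sigma$. The Green function of a ball satisfies $G_B(x,y)\le C(n)d_B(x)|x-y|^{1-n}$. Summing over dyadic annuli around $x$, we get $G_B\mu_k\le o(1)r^\sigma d_B$ for balls of radius $r\to0$, uniformly in $k$ and $B$. By \eqref{eq:balls}, $w_k(\cdot,t)\ge c_td$ for every $t>0$, with $c_t>0$ independent of $k$. Lemma \ref{lem:compact} gives a solution with $T^*=0$, so $\Theta(\mu)=0$.

(b) This is \eqref{eq:equality}.

(c) If $\int_0^1g=\infty$, then $v^p(\cdot,t)\notin L^1$ for all $t$ by \eqref{eq:mass}, and $T^*=\infty$. So assume $\int_0^1g<\infty$. Normalize $g$ so that $g(d)\le\mu\le Cg(d)$, and let $|\Delta d|\le N$ on $\{d\le r_0\}$.

For $r\le r_0$, define $\Psi(0)=0$, $\Psi'(s)=\int_s^re^{N(b-s)}g(b)\,db$ for $s\le r$, and $\Psi'=0$ for $s\ge r$. Then $-\Delta[\Psi(d)]\ge g(d)1_{\{d<r\}}$, and hence
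\[
G\big[1_{\{d<r\}}\mu\big]\le Cd\int_0^rg.
\]
Taking $r=r_0$ gives $G\mu\le Cd$, so $T^*<\infty$. Applying \eqref{eq:green} to interior tangent balls of radius $r/2$, we also get
\[
w\ge\Big(ct^\theta r^\sigma-C\int_0^rg\Big)d\qquad\text{on }\{d\le r/2\}.
\]
Since $w(\cdot,t)$ is positive and continuous in $\om$, it follows that $T^*=0$ if the lower limit in (c) is zero.

Otherwise $\int_0^sg\ge2\eta s^\sigma$ on $(0,r_0]$ for some $\eta>0$. Define
\[
Z(0)=0,\qquad Z'(s)=e^{-Ns}\Big(\int_0^se^{Nb}g(b)\,db-\eta s^\sigma\Big).
\]
Then $Z'\ge cs^\sigma$, $Z\ge cs^\beta$ and $Z(s)=o(s)$. Since $\sigma-1=\beta p$,
\[
\Delta[Z(d)]\le Z''+NZ'=g(d)-\eta\sigma e^{-Nd}d^{\sigma-1}\le\mu-cZ(d)^p\quad\text{in }\{d<r_0\}.
\]
For small $t$, \eqref{eq:w}, \eqref{eq:sub} and elliptic comparison give $w(\cdot,t)\le Z(d)$ in this collar. Therefore $T^*>0$.
\end{proof}

\section{Boundary estimates for the degenerate equation}\label{sec:bdry}

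Fix a solution $v$ and an open interval $I\Subset(T^*,\infty)$, so that $v\asymp d$ on $\om\times I$. Let
\[
L=\pa_t-v^{1-p}\Delta.
\]
The notation $h=O(d^s)$ means that $|h|\le C_Jd^s$ on $\om\times J$ for every compact $J\subset I$. Estimates containing $\eps$ are asserted for every small $\eps>0$. A \emph{tangent field} is a smooth vector field on $\ol\om$ that is tangent to $\pa\om$.

The equation is invariant under $v\mapsto r^{-1}v(x_0+rx,t_0+r^\kappa t)$. Taking $r=d(x_0)/2$ and using interior estimates, we get
\be\label{eq:scaled}
\pa_t^kD^jv=O(d^{1-j-k\kappa})\qquad(j,k\ge0).
\ee
We shall show that time derivatives and tangent fields in fact cost no power of $d$. The following elliptic estimate is known; see \cite[Lemma 3.4]{JRX}.

\begin{lem}\label{lem:ell}
If $0<s<1$ and $|f|\le d^{-s}$, then $Gf=0$ on $\pa\om$ and $\|Gf\|_{C^{1,1-s}(\ol\om)}\le C(s,\om)$.
\end{lem}

\begin{proof}
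We have $\int_{\om\cap B_r}|f|\le Cr^{n-s}$ for all balls. By Morrey's estimate, the Newtonian potential of $f1_\om$ is locally $C^{1,1-s}$ in $\R^n$. The harmonic function with the same boundary values is in $C^{1,1-s}(\ol\om)$ by \cite[Theorems 8.33 and 8.34]{GT}.
\end{proof}

Call $h\in C^\infty(\om\times I)$ \emph{tame} if there is $N\ge0$ such that $\pa_t^kD^jh=O(d^{-N-j-k\kappa})$ for all $j,k$. By \eqref{eq:scaled}, applying time derivatives and tangent fields to $v$ produces tame functions.

\begin{lem}\label{lem:tame}
Let $h$ be tame and $h=O(d)$. Then $h_t=O(d^{q-\eps})$. If in addition $\Delta h=O(d^{p-\eps})$, then $Dh=O(1)$, $D^2h=O(d^{p-\eps})$, and $Xh=O(d^{\kappa-\eps})$ for every tangent field $X$.
\end{lem}

\begin{proof}
Let $\tilde h(x,t)=h(x_0+rx,t_0+r^\kappa t)$ on $B_1\times(-1,1)$, where $r=d(x_0)/2$ is small. For every $m>2$,
\[
\|\tilde h\|_{C^2}\le C\|\tilde h\|_{L^\infty}^{1-2/m}\|\tilde h\|_{C^m}^{2/m}\le Cr^{1-2(N+1)/m}.
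\]
Taking $m$ large gives $h_t=O(d^{1-\kappa-\eps})$, which is the first claim.

Under the additional assumption, Lemma \ref{lem:ell} bounds $h(\cdot,t)$ in $C^{1,\kappa-\eps}(\ol\om)$. This gives the estimates for $Dh$ and $Xh$, since $Xh=0$ on $\pa\om$. Moreover, $h(\cdot,t)$ differs from an affine function by $O(r^{1+\kappa-\eps})$ in $B_r(x_0)$. Applying the same interpolation to this difference, in $x$ alone, gives the estimate for $D^2h$.
\end{proof}

\begin{lem}\label{lem:krylov}
There is $\gamma\in(0,\kappa)$ such that $v_t=O(d^{1+\gamma-\kappa})$.
\end{lem}

\begin{proof}
Let $\phi$ be the Green function of $\om$ with a fixed pole. Near $\pa\om$ we have $L\phi=0$, $\phi\asymp d$ and $|\nabla\phi|\asymp1$. For $\xi\in\pa\om$, $t_0$ in a compact subset of $I$, and small $r$, put
\[
Q_r=(\om\cap B_r(\xi))\times(t_0-r^\kappa,t_0],\qquad P_r=\big(\xi+\tfrac r2\nu(\xi),\,t_0-\tfrac34r^\kappa\big).
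\]
We claim that, with $\lambda=4^{-1/\kappa}$,
\be\label{eq:hopf}
g\ge0\ \text{ and }\ Lg=0\ \text{ in }Q_r\quad\Longrightarrow\quad g\ge c\,r^{-1}g(P_r)\,\phi\ \text{ in }Q_{\lambda r}.
\ee
Rescale $v$ and $\phi$ as above, so that $r=1$ and $(\xi,t_0)=(0,0)$. We may assume $g(P_1)=1$. For each $\delta>0$, the Harnack inequality \cite{KS} gives $g\ge c_\delta>0$ on $(\ol B_{3/4}\cap\{\phi\ge\delta\})\times[-\frac12,0]$. Given $x_0\in B_{1/4}$ with $0<\phi(x_0)<\delta$, consider
\[
\psi=\phi^{1+\kappa}+\delta^\kappa(8t+3)\phi-|x-x_0|^2\quad\text{in }\big(B_{1/2}(x_0)\cap\{0<\phi<\delta\}\big)\times(-\tfrac12,0].
\]
For a fixed small $\delta$,
\[
L\psi=8\delta^\kappa\phi-v^{1-p}\big(\kappa(1+\kappa)\phi^p|\nabla\phi|^2-2n\big)\le(8\delta^\kappa-c+C\delta^q)\phi\le0.
\]
Also $\psi\le1$ on $\{\phi=\delta\}$, and $\psi\le0$ on the rest of the parabolic boundary. Hence $g\ge c_\delta\psi$, and $g(x_0,t)\ge c_\delta\delta^\kappa\phi(x_0)$ for $t\ge-\frac14$. This proves \eqref{eq:hopf}.

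Let $m_r$ and $M_r$ be the infimum and supremum of $v/\phi$ over $Q_r$. One of the functions $v-m_r\phi$ and $M_r\phi-v$ is at least $cr(M_r-m_r)$ at $P_r$. By \eqref{eq:hopf}, $M_{\lambda r}-m_{\lambda r}\le(1-c)(M_r-m_r)$. Iterating, we get $|v-m_r\phi|\le Cr^{1+\gamma}$ in $Q_r$ for some $\gamma\in(0,\kappa)$. The scaled Schauder estimate for $L(v-m_r\phi)=0$, whose coefficient is controlled by \eqref{eq:scaled}, gives $|v_t(\xi+\frac r2\nu,t_0)|\le Cr^{1+\gamma-\kappa}$.
\end{proof}

\begin{lem}\label{lem:boot}
Let $0<\gamma<\kappa$ and $h\in C^\infty(\om\times I)$. Suppose that $h=O(d^s)$ for some $s>0$ and that $Lh=O\big(d^{\gamma-\kappa}(|h|+d)\big)$. Then $h=O(d)$.
\end{lem}

\begin{proof}
Decreasing $s$, we may assume that $s<1$ and $1\notin s+\gamma\mathbb N$. Let $b=s+\gamma$ and $\eta\in C_c^\infty(I)$. Then $|L(\eta h)|\le Cd^{b-\kappa}$. Put $\psi=\omega^b$ if $b<1$, and $\psi=C_1\omega-\omega^b$ with $C_1$ large if $b>1$. In both cases $\psi\asymp d^{\min\{b,1\}}$ and $-\Delta\psi\ge cd^{b-2}$, so $L\psi\ge cd^{b-\kappa}$. The maximum principle gives $|\eta h|\le C\psi$. Thus $h=O(d^{\min\{s+\gamma,1\}})$, and finitely many repetitions finish the proof.
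\end{proof}

\begin{thm}\label{thm:conormal}
For all $j,k\ge0$ and all tangent fields $X_1,\dots,X_j$,
\[
X_1\cdots X_j\pa_t^kv=O(d),\qquad \Delta\pa_t^kv=O(d^p).
\]
\end{thm}

\begin{proof}
We have $Lv_t=(1-p)v_t^2/v$. By Lemma \ref{lem:krylov}, $v_t=O(d^{q+\gamma})$ and $Lv_t=O(d^{\gamma-\kappa}|v_t|)$. Hence $v_t=O(d)$ by Lemma \ref{lem:boot}.

Let $P=X_1\cdots X_j\pa_t^k$ and $h=Pv$. Applying $P$ to $\Delta v=\frac1p\pa_t(v^p)$, we obtain
\be\label{eq:diff}
\Delta h+[P,\Delta]v=v^{p-1}h_t+v^p\sum c_l\prod_{i=1}^l\frac{P_iv}v.
\ee
The sum runs over the partitions of the word $P\pa_t$ into $l\ge2$ nonempty subwords $P_i$, and $c_l$ depends only on $l$ and $p$. The commutator vanishes if $j=0$. Otherwise it is a sum of terms $QP'v$, where $P'$ is a word with fewer than $j$ tangent fields and $Q$ is a spatial operator of order at most two with smooth coefficients.

We prove by induction on $j$ that $h=O(d)$ and $\Delta h=O(d^{p-\eps})$ for all $k$. Assume this for fewer than $j$ fields. By Lemma \ref{lem:tame}, $[P,\Delta]v=O(d^{p-\eps})$.

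To show that $h=O(d)$, we use a second induction, on $k$. The cases $(j,k)=(0,0)$ and $(0,1)$ are known. In \eqref{eq:diff}, each factor $P_iv/v$ with $P_i\neq P$ is bounded by one of the induction hypotheses. If $P_i=P$, then $l=2$ and the other factor is $v_t/v=O(1)$. Therefore
\[
Lh=O(|h|+d^{1-\eps}).
\]
Moreover, $h=O(d^s)$ for some $s>0$. This follows from Lemma \ref{lem:tame}, applied to $\pa_t^{k-1}v$ if $j=0$ and to $X_2\cdots X_j\pa_t^kv$ if $j\ge1$. Lemma \ref{lem:boot} now gives $h=O(d)$.

Once this is known for all $k$, the right-hand side of \eqref{eq:diff} is $O(d^p)$. Hence $\Delta h=O(d^{p-\eps})$, and $\Delta h=O(d^p)$ if $j=0$.
\end{proof}

\section{Complete regularity and large time behavior}\label{sec:final}

Consider the complex Banach spaces
\[
\cX=\Big\{h\in C(\om):\|h\|_\cX=\sup_\om\frac{|h|}\omega<\infty\Big\},\qquad
\cY=\{h\in\cX:d^{1-p}\Delta h\in\cX\},
\]
the second with the graph norm. By Lemma \ref{lem:ell}, $d^{1-p}\Delta:\cY\to\cX$ is an isomorphism and $\cY$ embeds in $C^{1,\kappa}(\ol\om)$. In particular, $\cY$ embeds compactly in $\cX$.

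\begin{lem}\label{lem:sect}
Let $b\in C(\om)$ with $b\asymp d^{1-p}$. If $\operatorname{Re}\lambda\ge0$ and $|\lambda|$ is large, then $\lambda-b\Delta:\cY\to\cX$ is invertible and $\|(\lambda-b\Delta)^{-1}\|_{\cX\to\cX}\le C/|\lambda|$. Hence $b\Delta$ is sectorial in $\cX$, in the sense of \cite{L}, where the domain need not be dense.
\end{lem}

\begin{proof}
By the Fredholm alternative, it suffices to prove the a priori bound. Let $\lambda h-b\Delta h=g$, with $\|g\|_\cX\le1$, and put $M=\|h\|_\cX$. Kato's inequality gives
\be\label{eq:kato}
\Delta|h|\ge-|g|/b\ge-Cd^p.
\ee
Let $N\ge1$ be a constant to be chosen, and let $r=(4N^2/|\lambda|)^{1/\kappa}$.

Suppose first that $\delta=d(x)\ge r$. Then $R=N(\delta^{1-p}/|\lambda|)^{1/2}\le\delta/2$. Let $\eta$ be a cutoff supported in $B_R(x)$, equal to $1$ on $B_{R/2}(x)$, with $|\nabla\eta|\le C/R$. Test the equation with $\eta^2\bar h/b$. Since $|\lambda s_1+s_2|\ge(|\lambda|s_1+s_2)/\sqrt2$ for $s_1,s_2\ge0$, the Cauchy--Schwarz inequality yields
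\[
|\lambda|\int\frac{|h|^2\eta^2}b\le C\int|h|^2|\nabla\eta|^2+\frac C{|\lambda|}\int\frac{|g|^2\eta^2}b.
\]
On $B_R(x)$ we have $|\lambda|/b\asymp N^2/R^2$. So the mean of $|h|$ over $B_{R/2}(x)$ is at most $C\delta(M/N+1/|\lambda|)$, with $C$ independent of $N$. By \eqref{eq:kato}, $|h(x)|$ exceeds this mean by at most $CR^2\delta^p=CN^2\delta/|\lambda|$. Fixing $N$ large, we obtain
\[
|h|\le(M/2+C/|\lambda|)\,\omega\qquad\text{on }\{d\ge r\}.
\]

In $\{d<r\}$, let $\psi=C_1r^\kappa\omega-\omega^{1+\kappa}$. If $C_1$ is large and $r$ is small, then $0\le\psi\le C\omega/|\lambda|$ and $-\Delta\psi\ge cd^p$. By \eqref{eq:kato} and the maximum principle, $|h|\le(M/2+C/|\lambda|)\omega+C\psi$ there. Altogether $M\le M/2+C/|\lambda|$. Sectoriality follows from \cite[Proposition 2.1.11]{L}.
\end{proof}

We use the following maximal regularity theorem \cite[Section 6.1]{L}. Let $A\in C^{1/2}([0,\ell];\mathcal L(\cY,\cX))$, where each $A(t)$ is sectorial in $\cX$ with domain $\cY$. Then $\pa_t-A(t)$ is an isomorphism from
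\[
\mathbb E_1=\{h\in C^{1,1/2}([0,\ell];\cX)\cap C^{1/2}([0,\ell];\cY):h(0)=h'(0)=0\}
\]
onto $\mathbb E_0=\{f\in C^{1/2}([0,\ell];\cX):f(0)=0\}$.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
(i) By Theorem \ref{thm:conormal}, $v\in C^\infty(I;\cY)$. Take any compact subinterval of $I$, and translate time so that it becomes $[0,\ell]$. Define
\[
\Phi(\lambda,h)=\pa_t(v+h)-(1+2\lambda t)\Big(\frac{v+h}d\Big)^{1-p}d^{1-p}\Delta(v+h).
\]
Since $v\asymp d$ and $C^{1/2}([0,\ell];C_b(\om))$ is a Banach algebra, $\Phi$ is holomorphic from a neighborhood of $(0,0)$ in $\mathbb C\times\mathbb E_1$ into $\mathbb E_0$. We have $\Phi(0,0)=0$ and
\[
D_h\Phi(0,0)=\pa_t-v^{1-p}\Delta-(1-p)v_t/v.
\]
As $v_t/v$ is bounded, Lemma \ref{lem:sect} and maximal regularity show that this is an isomorphism. By the implicit function theorem, the zeros of $\Phi$ near $(0,0)$ form a holomorphic curve $\lambda\mapsto h_\lambda$. For small real $\lambda$, the function $v(t+\lambda t^2)-v(t)$ is such a zero, so it equals $h_\lambda$. Evaluating at $t=\ell$ shows that $v$ is analytic near $\ell$ with values in $\cY\subset C^{1,p+1}(\ol\om)$. The endpoint $\ell$ can be any time after $T^*$.

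(ii) Use normal coordinates $x=\xi+r\nu(\xi)$, $0<r\le r_0$. Then $\Delta=\pa_r^2+H\pa_r+\Delta_r$, where $H$ and the coefficients of the tangential operator $\Delta_r$ are smooth up to $r=0$. With $E=r\pa_r$ and $f=v/r$, the equation becomes
\be\label{eq:ode}
E(E+1)f=g:=r^\kappa f^{p-1}f_t-rH(E+1)f-r^2\Delta_rf.
\ee
Let $\cA^s$ consist of the smooth functions that are $O(r^s)$ and remain so under repeated application of $E$, $\pa_t$ and vector fields on $\pa\om$. Theorem \ref{thm:conormal} gives $f\in\cA^0$. For $s\ge0$, let $\cE^s$ consist of the functions
\[
\sum_e a_e(\xi,t)r^e+h,\qquad h\in\cA^s,
\]
where the sum is finite, $e\in\{i+j\kappa:i,j=0,1,2,\dots\}$, and the $a_e$ are smooth. This is an algebra. It contains the functions that are smooth up to $r=0$, and it is stable under the above derivations.

We claim that $f\in\cE^s$ implies $f\in\cE^{s+\kappa}$. First, $f^{p-1}\in\cE^s$. For $s=0$ this follows from the chain rule, since $f\asymp1$. For $s>0$ we have $f-a_0\in\cA^{\min\{s,\kappa\}}$, and we apply Taylor's formula of sufficiently high order at $a_0\asymp1$. Thus $g\in\cE^{s+\kappa}$, and its expansion has only positive exponents. The operator
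\[
\mathcal Kg(\xi,r,t)=\int_0^1g(\xi,\lambda r,t)\,\frac{1-\lambda}\lambda\,d\lambda
\]
preserves $\cA^{s+\kappa}$, sends $r^e$ to $r^e/(e(e+1))$ for $e>0$, and satisfies $E(E+1)\mathcal Kg=g$. So $f-\mathcal Kg=b_0(\xi,t)+b_1(\xi,t)/r$. Since $f-\mathcal Kg\in\cA^0$, we have $b_1=0$ and $b_0$ is smooth. The claim follows.

Therefore $f\in\cE^s$ for every $s$. The coefficients $a_e$ of the resulting asymptotic series are unique, hence defined on all of $\pa\om\times(T^*,\infty)$. Choose one representation $e=i_e+j_e\kappa$ of each exponent. By Borel's lemma, there is a smooth function $F_0(\xi,r,\zeta,t)$ with Taylor series $\sum a_er^{i_e}\zeta^{j_e}$ at $r=\zeta=0$. The difference $f-F_0(\xi,r,r^\kappa,t)$ belongs to every $\cA^s$, so it is smooth up to $r=0$. Adding it to $F_0$ gives $F$.

We have $a_0=a$, and comparing the coefficients of $r^\kappa$ in \eqref{eq:ode} gives \eqref{eq:two}. If $v(\cdot,t)$ is $C^{1,p+1+\eps}$ near $\xi$, then \eqref{eq:two} forces $a_t(\xi,t)=0$. The function $a(\xi,\cdot)$ is positive and analytic, and it tends to zero at infinity because $v\le U$. So its critical points form a discrete subset of $(T^*,\infty)$.

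(iii) Suppose that the integral is finite. Then $h=w(\cdot,t_1)-w(\cdot,t_0)\in C^{1,\gamma}(\ol\om)$. The solution $v(\cdot,t_0+\cdot)$ has initial trace $\tilde\mu=v^p(\cdot,t_1)+\Delta h$. Let $B\subset\om$ be a ball of radius $r$, and let $h_B$ be the harmonic function in $B$ equal to $h$ on $\pa B$. Subtracting an affine function and scaling the boundary $C^{1,\gamma}$ estimate, we get $|h_B-h|\le Cr^\gamma d_B$. Since $v^p(\cdot,t_1)\le Cd_B^p$, Lemma \ref{lem:ell} and scaling give
\[
G_B\tilde\mu\le CG_B[d_B^p]+h_B-h\le Cr^\gamma d_B=o(1)\,r^\sigma d_B.
\]
By \eqref{eq:balls}, the translated solution has zero waiting time. Thus $T^*\le t_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
If $K=0$, then $v=U$. If $0<K<\infty$, let $t_1=2^{1/\theta}T_K$. By \eqref{eq:TG}, $v(\cdot,t_1)\ge\frac12U(\cdot,t_1)=U(\cdot,2^{1+q}t_1)$. By Lemma \ref{lem:cont}, $v(\cdot,t)\ge U(\cdot,t+2^{1+q}t_1)$ for $t\ge t_1$. Hence $1-v/U\le2^{1+q}t_1/t$, and this is trivial for $t<t_1$. Since $1/\theta=1-1/p$, we obtain \eqref{eq:rate}. If $K=\infty$, Step 2 of the proof of Theorem \ref{thm:data} shows that $\inf_\om v(\cdot,t)/S=0$ for every $t$. If $n=1$, then $G\mu\le\mu(\om)d$, so $K<\infty$ for finite $\mu$.

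Now let $n\ge2$. Choose $x_k\in\om$ such that $\delta_k=d(x_k)$ satisfies $\delta_{k+1}\le\delta_k/4$ and $r_k:=e^{-1/\delta_k}\le\delta_k/4$. The balls $D_k=B_{\delta_k/2}(x_k)$ are disjoint and contain $D_k'=B_{r_k}(x_k)$. Because the Green function is unbounded at its pole, there are nonnegative $b_k\in C_c^\infty(B_{r_k/2}(x_k))$, radial about $x_k$, such that
\[
G_{D_k'}b_k(x_k)=1,\qquad\int b_k\le2^{-k},\qquad G_{D_k}b_k\le\delta_k^2\quad\text{on }\pa D_k'.
\]
Let $\mu=d^p+\sum_kb_k$. Then $\mu\in L^1(\om)$ and $v_0=\mu^{1/p}\in\cP$, so the solution is admissible.

Fix $t>0$; the constants below may depend on $t$. On $\pa D_k'$, \eqref{eq:green} with $D=D_k$ gives $w(\cdot,t)\ge c\delta_k^\beta-C\delta_k^{2+p}-\delta_k^2$. Since $\beta<2+p$, \eqref{eq:BC} yields
\be\label{eq:ring}
v(\cdot,t)\ge c\delta_k^\beta\qquad\text{on }\pa D_k'\text{ for large }k.
\ee
In $D_k'$, consider
\[
Z=\delta_k^2+1-G_{D_k'}b_k+\lambda\delta_k^{2p}(r_k^2-|x-x_k|^2),\qquad\lambda=(2(1+q)t)^q.
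\]
The radial superharmonic function $G_{D_k'}b_k$ is largest at $x_k$. Hence $Z\ge\delta_k^2$ and $\Delta Z\le\mu-\lambda Z^p$. For large $k$, we have $Z\ge1\ge w(\cdot,2t)$ on $\pa D_k'$. By \eqref{eq:sub} and elliptic comparison, $w(x_k,2t)\le Z(x_k)\le2\delta_k^2$. Then \eqref{eq:BC} gives $v(x_k,t)\le C\delta_k^2$. Together with \eqref{eq:ring}, this shows that $v(\cdot,t)$ oscillates by at least $c\delta_k^\beta$ on a ball of radius $e^{-1/\delta_k}$. So it satisfies no H\"older condition on $\ol\om$.
\end{proof}

\begin{rem}\label{rem:expansion}
Under \eqref{eq:old}, \cite[Theorem 1.3]{JTXZ} provides constants $A_1$ and $\gamma_1>0$ such that
\[
\big\|t^{\frac1{1-p}}v(\cdot,t)-S+A_1t^{-1}S\big\|_{C^{1,p+1}(\ol\om)}=O(t^{-1-\gamma_1})\qquad\text{as }t\to\infty.
\]
If $G\mu\le Cd$, that theorem applies to $v(\cdot,t_0+\cdot)$ for any $t_0>T^*$. Translating back gives the same expansion for $v$, with another $A_1$ and with $\min\{\gamma_1,1\}$ in place of $\gamma_1$. Conversely, the expansion implies $T^*<\infty$. It therefore holds if and only if $G\mu\le Cd$.
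\end{rem}

\end{document}
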